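\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X_\vartheta}
\newcommand{\mc}{\mathcal}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathrm e}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Mixing and Bernoulli frequency measures]{Mixing and Bernoulli frequency measures\\[2mm] for random substitutions}
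\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Pinsker factor of the frequency measure of an arbitrary expanding primitive random substitution. In particular, such a measure is mixing if and only if it has the K-property. Random substitutions fall into four classes. In two of them, the measure always splits into a Bernoulli shift and a system of zero entropy; without geometric compatibility, the latter is a finite rotation. Each of the other two classes contains a frequency measure that has the K-property but is not Bernoulli.
\end{abstract}

\maketitle

\section{Introduction}

A primitive deterministic substitution generates a uniquely ergodic subshift of zero entropy which, by a theorem of Dekking and Keane \cite{DK}, is never mixing. Random substitutions, where the image of each letter is drawn independently from a finite list, were studied by Peyri\`ere \cite{Pey} and by Godr\`eche and Luck \cite{GL}. They typically have positive entropy, and one would like to know how much of the deterministic order survives. The natural invariant measure for this question is the frequency measure. Gohlke and Spindeler \cite{GS} proved that it is ergodic for every expanding primitive random substitution.

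Later work has determined the entropy \cite{GMRS} and the $L^q$-spectrum \cite{MR} of many frequency measures. Regarding long-range order, Baake, Spindeler and Strungaru \cite{BSS} computed the diffraction of the random noble means and period doubling chains, excluded a singular continuous part, and described their Kronecker factors. Miro, Rust, Sadun and Tadeo \cite{MRST} gave a criterion for \emph{topological} mixing of compatible substitutions on two letters. Decay of correlations is known for substitution-invariant states of the expansion-modification system \cite{SU} and of constant-length rules \cite{MTU}. For general frequency measures, we know of no mixing result beyond the ergodic theorem of \cite{GS}.

Our main result, Theorem~\ref{thm:main}, describes the largest factor of zero entropy (the Pinsker factor) under the hypotheses of \cite{GS} alone. Neither compatibility nor recognisability is assumed. If the lengths of inflation words are random, this factor is a finite rotation. If their geometric lengths are random as well, the system is the product of that rotation and a Bernoulli shift. If the lengths are deterministic, then either the system is the product of a Bernoulli shift and a factor of a deterministic substitution system, or the Pinsker factor has pure point spectrum. In every case, mixing implies the K-property. It is then natural to expect that every mixing frequency measure is Bernoulli. Theorem~\ref{thm:counter} shows that this fails in both cases where no splitting is asserted. One counterexample is a compatible substitution on four letters.

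Several of our tools are borrowed. The tree model below combines the size-biased trees of \cite{LPP} with the prefix-suffix coding of \cite{CS}. Overlaps and coincidences were used by Solomyak \cite{Sol} for self-similar tilings, and the separation of a mean from its fluctuations underlies \cite{GL,BSS}. Excluding the Bernoulli property by an induction over scales is the method of Ornstein \cite{Orn} and Kalikow \cite{Kal}. Kanigowski, Rodriguez Hertz and Vinhage \cite{KRV} combined it with shearing in a system of zero entropy, as we do.

Section~\ref{sec:trees} fixes notation and constructs the tree model. Random lengths are treated in Sections~\ref{sec:random} and~\ref{sec:bernoulli}, and deterministic lengths in Section~\ref{sec:det}. In Section~\ref{sec:main}, we assemble the main result and apply it to some familiar examples. The last section contains the counterexamples.

\section{Random substitutions and their trees}\label{sec:trees}

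A \emph{random substitution} $\vt$ on a finite alphabet $\mc A$ assigns to each letter $a$ a finitely supported distribution $P_a$ on non-empty words. It acts on a word by replacing all letters independently. A \emph{realisation} of a random word is a value of positive probability, and a word is \emph{legal} if it occurs in a realisation of some $\vt^n(a)$. A \emph{marginal} of $\vt$ is a deterministic substitution that maps each $a$ to a realisation of $\vt(a)$. Let $B$ be the maximal length of such a realisation.

We write $|u|_v$ for the number of occurrences of $v$ in $u$, and set $\Phi(u)=(|u|_a)_{a\in\mc A}$ and $M_{ab}=\E|\vt(b)|_a$. Throughout, $\vt$ is \emph{primitive} and \emph{expanding}: the matrix $M$ is primitive, with Perron--Frobenius eigenvalue $\lambda>1$. Its right and left eigenvectors satisfy $\|R\|_1=L\cdot R=1$, so that $\E|\vt^n(a)|\sim L_a\lambda^n$. The \emph{geometric length} of $u$ is $L(u)=L\cdot\Phi(u)$.

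Let $S$ be the shift on the space $\X$ of bi-infinite sequences whose subwords are legal. We use the following facts from \cite{GS}. Almost surely, $|\vt^n(a)|\to\infty$. The \emph{frequency measure} $\mu$ is given by
\begin{equation}\label{eq:freq}
\mu[v]=\lim_{n\to\infty}\frac{\E|\vt^n(a)|_v}{\E|\vt^n(a)|}\qquad\text{for any }a\in\mc A.
\end{equation}
It has full support on $\X$ and is ergodic. By \eqref{eq:freq}, all powers of $\vt$ have the same frequency measure.

\begin{definition}
The \emph{span} $d\ge0$ of $\vt$ is the greatest common divisor of all differences $|u|-|v|$, where $u,v$ are realisations of the same $\vt^n(a)$. As in \cite{GM}, we call $\vt$ \emph{geometrically compatible} if $L(\vt(a))$ is constant for each $a$, and \emph{compatible} if $\Phi(\vt(a))$ is constant for each $a$.
\end{definition}

If $d=0$, then $|\vt^n(w)|=|\vt^{n+1}(a)|$ for every realisation $w$ of $\vt(a)$. Letting $n\to\infty$ shows that $\vt$ is geometrically compatible. In general, finitely many differences generate $d\Z$. By primitivity, every sufficiently high power of $\vt$ therefore has span $d$ and the following property.
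\begin{equation}\label{eq:span}
\text{For each $a$, the differences of the possible values of $|\vt(a)|$ generate $d\Z$.}
\end{equation}

An \emph{$n$-tile} of type $a$ is an outcome of $n$ substitution steps applied to $a$, recorded as an ordered labelled tree. Its root has level $n$ and its leaves have level $0$. Let $P^n_a(\tau)$ be the probability of the tile $\tau$. A \emph{pointed} tile has one marked leaf, and we give it the weight
\begin{equation}\label{eq:weight}
\lambda^{-n}R_aP_a^n(\tau).
\end{equation}
Since $MR=\lambda R$, these weights form a probability vector, and they are consistent under passing to the $(n-1)$-tile that contains the mark. Let $(\Omega_\vt,\PP)$ be their projective limit.

The mark is among the first or last $k$ leaves of its $n$-tile with probability at most $2k\lambda^{-n}$. Hence the leaves almost surely form a sequence $x\in\X$, with the mark at site $0$. Moving the mark one step to the right defines an invertible map $T$. It preserves $\PP$, because \eqref{eq:weight} does not depend on the position of the mark. By \eqref{eq:freq}, the law of $x$ is $\mu$. The product form of $P_a^n$ gives two independence properties.
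\begin{enumerate}
\item[(I1)] Condition on the tree at levels $\ge n$, including the ancestors of the mark. Then the $n$-tiles are independent. An unmarked tile of type $a$ has law $P^n_a$, and the pointed tile has law proportional to \eqref{eq:weight}.
\item[(I2)] Condition on the ancestors of the mark and on their children. Then the children that do not lead to the mark carry independent tiles, with the laws $P^n_a$.
\end{enumerate}
For a primitive deterministic substitution $\sigma$, the system $\Omega_\sigma$ is the usual stationary adic model. It is ergodic, has zero entropy, and is isomorphic to the subshift of $\sigma$ if the latter is aperiodic \cite{CS}.

For two laws of sequences, let $W_N$ denote the minimum, over all couplings, of the expected number of mismatches in $[0,N)$. We count the one-point system as Bernoulli, and use the following classical results.
\begin{enumerate}
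\item[(F1)] The Pinsker $\sigma$-algebra of $\mu$ is $\Pi=\bigcap_N\sigma(x_i:i\ge N)$, up to null sets. The K-property means that $\Pi$ is trivial, and it implies mixing of all orders. The orthocomplement of $L^2(\Pi)$ is zero or has countable Lebesgue spectrum. The Pinsker factor of a product is the product of the Pinsker factors. See \cite[Ch.~18]{Gla}.
\item[(F2)] A stationary finite-valued process with law $\nu$ is isomorphic to a Bernoulli shift if and only if $\E\,W_N\bigl(\nu(\,\cdot\mid x_i,\,i<0),\nu\bigr)=o(N)$. Bernoulli shifts have roots of all orders, and these roots are Bernoulli \cite{Orn,OW}.
\item[(F3)] The class of ergodic finite-valued processes that are isomorphic to the product of a Bernoulli shift and a system of zero entropy is closed under factors \cite{Tho} and under $\bar d$-limits \cite{ST}.
\end{enumerate}

\section{Random lengths and the Pinsker factor}\label{sec:random}

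When lengths fluctuate, the remote future can be displaced by $d$ sites without a noticeable change in its law.

\begin{prop}\label{prop:K}
If $d\ge1$, the Pinsker factor of $\mu$ is a rotation on $k$ points, where $k$ divides $d$.
\end{prop}

\begin{proof}
We may assume \eqref{eq:span}. For $|u|=r$ and $Z=|\vt(u)|$, we have
\[
\sum_j\bigl|\PP[Z=j]-\PP[Z=j+d]\bigr|\le\eps_r,
\]
where $\eps_r\to0$. Indeed, some letter occurs at least $r/\card\mc A$ times in $u$. The classical local limit theorem applies to its contribution, and convolution does not increase total variation.

Let $f$ be $\Pi$-measurable and let $g$ depend on $x_{[-n,n]}$, both bounded by $1$. Number the $1$-tiles so that the pointed one has index $0$. Condition on the levels $\ge1$ and on all $1$-tiles except those with indices $n+1,\dots,n+r$. Let $Z$ be the total length of these $r$ tiles. Now $g$ is constant. By (F1), we can write $f$ as a function of coordinates beyond $B(n+r+1)+d$. Thus $f=F(Z)$ and $f\circ S^d=F(Z-d)$ for a single function $F$ with $|F|\le1$.

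By (I1), we obtain $|\int g\,(f\circ S^d-f)\,\mathrm d\mu|\le\eps_r$ for all $r$. Hence $f\circ S^d=f$. Since $\mu$ is ergodic, the claim follows.
\end{proof}

\section{Random geometric lengths and the Bernoulli property}\label{sec:bernoulli}

In this section, $\vt$ is not geometrically compatible, so $d\ge1$. The length of an $n$-tile then fluctuates on the scale of the tile itself. We use this to improve any coupling of two futures by a fixed factor. First, we deal with the arithmetic of the lengths.

\begin{lemma}\label{lem:normal}
After passing to a power of $\vt$, we have \eqref{eq:span} and the following.
\begin{enumerate}
\item[(a)] $L(\vt(a))$ is non-constant for every $a$.
\item[(b)] The residue $\ell(u)$ of $|\vt^n(u)|$ modulo $d$ is the same for all $n\ge1$.
\item[(c)] There are a divisor $p$ of $d$ and a map $\psi\colon\mc A\to\Z$ such that, for all $a,b\in\mc A$,
\[
\Gamma(a,b):=\{\ell(u): ub\text{ is a prefix of a realisation of }\vt(a)\}=\psi(a)-\psi(b)+p\Z/d\Z.
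\]
\end{enumerate}
\end{lemma}

\begin{proof}
All high powers satisfy \eqref{eq:span}, (a) and $M>0$. Lengths modulo $d$ can be computed from any marginal. So (b) holds once the matrix of a marginal is idempotent modulo $d$, and it persists under further powers.

Given (b), the matrix of sets $\Gamma$ belonging to $\vt^k$ is the $k$-th power of $\Gamma$ for the product $(\Gamma\Gamma')(a,b)=\bigcup_c(\Gamma(a,c)+\Gamma'(c,b))$. These matrices form a finite semigroup, so we may assume that $\Gamma$ is idempotent. Then all entries are non-empty and $\Gamma(a,c)+\Gamma(c,b)\subset\Gamma(a,b)$. It follows that all entries have the same cardinality, and that they are cosets of the common subgroup $\Gamma(a,a)$. Choose $\psi(a)$ in $\Gamma(a,b_0)$, for a fixed letter $b_0$.
\end{proof}

We work with this power for the rest of the section.

\begin{lemma}\label{lem:llt}
Let $|u|=r$ and $n\ge1$. The standard deviation $\varsigma$ of $Z=|\vt^n(u)|$ satisfies $\varsigma\asymp\sqrt r\,\lambda^n$. Uniformly in $u$ and $n$,
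\[
\sup_{j\equiv\ell(u)\bmod d}\Bigl|\frac{\varsigma}{d}\,\PP[Z=j]-\frac1{\sqrt{2\pi}}\,\me^{-(j-\E Z)^2/2\varsigma^2}\Bigr|\xrightarrow{r\to\infty}0 .
\]
\end{lemma}

\begin{proof}
Let $Y_n=L(\vt^n(a))$. Given $\vt^n(a)$, the difference $Y_{n+1}-\lambda Y_n$ is a sum of $O(Y_n)$ independent, centred, bounded variables. Since $\|Y_n\|_4\ge L_a\lambda^n$, this gives
\[
\|Y_{n+1}\|_4\le\lambda\|Y_n\|_4+C\|Y_n\|_4^{1/2}\le\lambda\|Y_n\|_4(1+C'\lambda^{-n/2}).
\]
Hence $\E|\vt^n(a)|^4=O(\lambda^{4n})$. Conditioning on the first step yields
\[
\liminf_n\lambda^{2-2n}\Var|\vt^n(a)|\ge\Var L(\vt(a))>0.
\]
Each variance is positive by \eqref{eq:span}, so $\Var|\vt^n(a)|\asymp\lambda^{2n}$.

Set $\rho_n(\xi)=\max_a|\E\,\me^{\mathrm i\xi|\vt^n(a)|}|$. The moment bounds give constants $c,c_0>0$ with $\rho_n(\xi)\le1-c\lambda^{2n}\xi^2$ for $\lambda^n|\xi|\le c_0$. By \eqref{eq:span}, we have $\rho_1(\xi)<1$ for $0<|\xi|\le\pi/d$. So, if $c_0\lambda^{-n}<|\xi|\le\pi/d$, there is a $k\in[1,n]$ with $\lambda^k|\xi|\asymp1$ and $\rho_k(\xi)\le1-c_1$, where $c_1>0$ is fixed. Conditioning on the first step also gives
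\[
\rho_{k+1}\le(1-c_2)\rho_k+c_2\rho_k^2,\qquad c_2=\min_a\PP[|\vt(a)|\ge2]>0.
\]
Thus $\rho_n(\xi)\le(1-c_1)(1-c_1c_2)^{n-k}$. Altogether, for some $\beta>0$,
\[
\rho_n(\xi)\le(1+\lambda^{2n}\xi^2)^{-\beta}\qquad\text{for }|\xi|\le\pi/d.
\]
On $|\xi|\le\pi\varsigma/d$, the characteristic function of $(Z-\E Z)/\varsigma$ is therefore bounded by $(1+c\xi^2/r)^{-\beta r}\le(1+c\beta\xi^2)^{-1}$, as soon as $\beta r\ge1$. By Lyapunov's central limit theorem, it converges to $\me^{-\xi^2/2}$ along any sequence of pairs $(u,n)$ with $r\to\infty$. Fourier inversion and dominated convergence finish the proof.
\end{proof}

As a consequence, a tile can absorb a small displacement within a short prefix.

\begin{lemma}\label{lem:elastic}
Let $\eps>0$ and $b\in\mc A$. For all large $n$ and all $t\in d\Z$ with $|t|\le\lambda^{3n/4}$, there is a coupling $(y,y')$ of two copies of $\vt^n(b)$ such that, with probability at least $1-\eps$,
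\[
y=uv,\qquad y'=u'v,\qquad |u|-|u'|=t,\qquad |u|,|u'|\le\eps\lambda^n .
\]
\end{lemma}

\begin{proof}
Choose $r$ large and then $K$ large. Use the same word $\vt^K(b)$ in both copies; with high probability it has at least $r$ letters. Apply $\vt^{n-K}$ identically to all letters after the first $r$. For large $n$ we have $|t|\le\lambda^{n-K}$. By Lemma~\ref{lem:llt}, the images of the first $r$ letters can then be coupled so that their lengths differ by exactly $t$, with probability close to $1$. Their expected lengths are $O(r\lambda^{n-K})$, so Markov's inequality gives the last condition.
\end{proof}

Consider a vertex of type $a$ and level $\ge1$ whose first leaf is at site $s$. Its \emph{phase} is $s+\psi(a)$ modulo $p$. By Lemma~\ref{lem:normal}, all such vertices of one tree have the same phase.

\begin{definition}
For $m\ge1$, an \emph{$m$-list} is an infinite sequence of typed vertices whose levels are non-decreasing and eventually equal to $m$, with at most $B$ vertices on each level below $m$. Its \emph{output} is obtained by growing independent tiles from the vertices and concatenating their leaves, starting at site $0$. We require that all vertices of level $\ge1$ have the same phase, called the phase of the list.
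\end{definition}

Phases do not depend on the outcome, because lengths are deterministic modulo $d$. Let $\Delta_m(N)$ be the supremum of $W_N$ over the outputs of two $m$-lists of equal phase. It also bounds $W_N$ for mixtures of such outputs.

If we expand the first vertex of an $m$-list until the list starts with a leaf, and remove that leaf, an $m$-list remains whose phase is smaller by one. Conditioning on the first $N$ letters thus shows that $\Delta_m$ is subadditive, so that
\[
D_m:=\lim_{N\to\infty}\Delta_m(N)/N=\inf_N\Delta_m(N)/N.
\]
The output of an $(m+1)$-list is a mixture of outputs of $m$-lists. Hence $D_m$ is non-increasing.

\begin{lemma}\label{lem:contract}
$D_m\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
It suffices to find $\kappa>0$ with $\lim_nD_n\le(1-\kappa)D_m$ for every $m$. Fix $m$, a letter $b$ and a large constant $A$ that does not depend on $m$. Let $n\to\infty$ and $N=\lceil4A\lambda^n\rceil$. Take two $(n+1)$-lists of phase $\phi$, and a residue $e$ modulo $d$ with $e+\psi(b)\equiv\phi$ modulo $p$. All estimates are uniform in the lists. The constants $c_i>0$ and $C$ do not depend on $m$ or $n$.

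\emph{Step 1: aligning two tiles.} In each list, take the shortest initial run of level-$(n+1)$ vertices whose output length $Z$ has mean at least $A\lambda^n$. The run has $\asymp A$ vertices, and $\E Z=A\lambda^n+O(\lambda^n)$. Expand the next vertex once. By Lemma~\ref{lem:normal}(c), with probability at least $c_1$ it has a child of type $b$ that starts at a site congruent to $e$ modulo $d$. Call the first such child the \emph{target}. It is determined by this one expansion.

The target starts at a site $s=Z+Z'$. Here $Z$ is independent of $Z'$ and of the existence of the target, and $Z'$ has mean $O(\lambda^n)$. So, with probability at least $c_1/2$, the target exists and $Z'\le C\lambda^n$. If $A$ is large, Lemma~\ref{lem:llt} gives
\[
\PP[\text{the target exists and }s=j]\ge c_2A^{-1/2}\lambda^{-n}
\]
for all $j\equiv e$ with $|j-A\lambda^n|\le\sqrt A\,\lambda^n$. The same holds for the site $s'$ in the second list. The two forests can therefore be coupled so that, with probability at least $c_3$, both targets exist and $s=s'\le2A\lambda^n$.

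\emph{Step 2: forgetting the low levels.} Let $\mc G$ record the expansion of the first list down to level $m$, except that the target stays unexpanded. Define $\mc G'$ likewise. Given $\mc G$, and if the target exists, the output is an independent concatenation $wy\widetilde w$. Here $|w|=s$, the word $y$ is distributed as $\vt^n(b)$, and $w$ consists of independent tiles of length at most $B^m$. So $\bar s=\E[s\mid\mc G]$ satisfies $\Var(s\mid\mc G)\le B^m\bar s$.

Let $G$ be the event that both targets exist, $\bar s,\bar s'\le3A\lambda^n$ and $|\bar s-\bar s'|\le\lambda^{2n/3}$. By Chebyshev's inequality, $G$ has probability at least $c_3/2$ for large $n$. We keep the joint law of $(\mc G,\mc G')$ from Step~1 and couple the conditional laws of the outputs afresh. This preserves both marginals.

\emph{Step 3: the new coupling.} Note that $\Delta_m(j)=D_mj+o(N)$, uniformly for $j\le N$. Outside $G$, we use an optimal coupling, at cost at most $D_mN+o(N)$.

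On $G$, the words $w$ and $w'$ are prefixes of outputs of $m$-lists of phase $\phi$. They can thus be coupled with at most
\[
\Delta_m(\lfloor\bar s\rfloor)+\E\bigl[|s-\lfloor\bar s\rfloor|\bigm|\mc G\bigr]=D_m\bar s+o(N)
\]
expected mismatches on their common range. We have $s\equiv s'$ modulo $d$, and $|s-s'|\le\lambda^{3n/4}$ with probability $1-o(1)$. Given $w,w'$, couple $y,y'$ by Lemma~\ref{lem:elastic} with $t=s'-s$. With probability $1-o(1)$, the words $wy$ and $w'y'$ then have equal lengths and only $o(N)$ further mismatches. In that case, $\widetilde w$ and $\widetilde w'$ are outputs of $m$-lists of equal phase, and we couple them optimally up to site $N$. The total cost on $G$ is at most
\[
D_m\bigl(N-\E\min\{|y|,A\lambda^n\}\bigr)+o(N)\le D_m(N-c_4\lambda^n)+o(N),
\]
where we used the moment bounds in the proof of Lemma~\ref{lem:llt}.

Averaging over $G$ and its complement gives $D_{n+1}\le\Delta_{n+1}(N)/N\le(1-\kappa)D_m+o(1)$, with $\kappa=c_3c_4/(8A)$.
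\end{proof}

\begin{prop}\label{prop:bernoulli}
If $\vt$ is not geometrically compatible, then $(\X,\mu,S)$ is isomorphic to the product of a Bernoulli shift and a rotation on $k$ points, where $k$ divides $d$.
\end{prop}

\begin{proof}
Let $\mu_0$ be the law of $x$, given that the tree has phase $0$. Since $T$ lowers the phase by one, $\mu_0$ is $S^p$-invariant and $\mu$ is the average of its translates. Condition as in (I2), and also on everything to the left of the mark. For every $m$, the sequence $(x_i)_{i\ge0}$ is then a mixture of outputs of $m$-lists of phase $0$. Hence
\[
W_N\bigl(\mu_0(\,\cdot\mid x_i,\,i<0),\mu_0\bigr)\le\Delta_m(N)
\]
almost surely. By Lemma~\ref{lem:contract} and (F2), the system $(\mu_0,S^p)$ is Bernoulli.

Let $k\ge1$ be minimal with $S^k\mu_0=\mu_0$; it divides $p$. The $k$ translates of $\mu_0$ are distinct and $S^p$-ergodic, hence mutually singular. So $(\mu,S)$ is a tower of height $k$ over $(\mu_0,S^k)$. By (F2), the base is the $k$-th power of a Bernoulli shift. The tower is then the product of that shift with the rotation on $k$ points.
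\end{proof}

\section{Deterministic lengths and overlaps}\label{sec:det}

Now let $d=0$, and write $\ell_n(u)=|\vt^n(u)|$. Let $a_n$ be the type of the pointed $n$-tile and $j_n\in[0,\ell_n(a_n))$ the position of the mark in it. Let $\mc F_n$ be generated by $j_n$ and the data in (I1). These $\sigma$-algebras decrease. Given $\mc F_n$, the $n$-tiles are independent and occupy known sites. By Kolmogorov's zero-one law and (F1), we have $\Pi\subset\mc F_n$ up to null sets.

Call $g$ \emph{local} if it depends only on the pointed $k$-tile, for some $k$. Local functions are dense in $L^2(\Omega_\vt)$. For $n\ge k$, we have
\[
g_n:=\E[g\mid\mc F_n]=G_n(a_n)_{j_n},
\]
where $G_n(a)$ is a vector of length $\ell_n(a)$. We extend $G_n$ to words by concatenation. The next proof adapts the argument of \cite{DK}.

\begin{prop}\label{prop:mixing}
If $d=0$ and $\mu$ is mixing, then $\Pi$ is trivial.
\end{prop}

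\begin{proof}
Choose a legal word $wa$ such that $w$ starts with the letter $a$. Let $E_n$ be the event that the level-$n$ vertices, read from the ancestor of the mark, start with $wa$. By \eqref{eq:weight}, the probability of $E_n$, given a pointed $k$-tile of type $b$, is
\[
\lambda^{k-n}(M^{n-k})_{ba}\,\mu[wa]/R_b\xrightarrow{n\to\infty}L_a\,\mu[wa]=:\kappa>0.
\]
So $1_{E_n}\to\kappa$ weakly. Let $A\in\Pi$. For local $g$, we have $\|1_A-g_n\|_2\le\|1_A-g\|_2$, and $g_n\circ T^{\ell_n(w)}=g_n$ on $E_n$. Approximating $1_A$ by local functions yields
\[
\liminf_n\mu\bigl(A\cap S^{-\ell_n(w)}A\bigr)\ge\kappa\,\mu(A).
\]
By mixing, $\mu(A)=0$ or $\mu(A)\ge\kappa$. Thus $\Pi$ is finite, and a finite mixing factor is trivial.
\end{proof}

For two sequences of vectors, write $V_n\approx V_n'$ if $\sum_n\lambda^{-n}\|V_n-V_n'\|^2<\infty$ in the Euclidean norm. The increments of the reverse martingale $(g_n)$ are orthogonal, and
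\[
\|g_n-g_{n+1}\|_2^2=\lambda^{-n-1}\sum_{a,w}R_aP_a(w)\,\|G_n(w)-G_{n+1}(a)\|^2.
\]
Summing over $n$ and iterating, we find, for each fixed $k$,
\begin{equation}\label{eq:relation}
G_n(w)\approx G_{n+k}(a)\quad\text{for every realisation $w$ of $\vt^k(a)$.}
\end{equation}
Different realisations thus impose approximate word equations on the vectors $G_n(a)$. These may force approximate periods, which have the following effect.

\begin{lemma}\label{lem:pp}
Let $(r_n)$ be an integer combination of the sequences $(\ell_n(a))_n$, with $r_n\ne0$ infinitely often. Suppose that $\sum_n\|g_n\circ T^{r_n}-g_n\|_2^2<\infty$ for all local $g$. Then the Pinsker factor has pure point spectrum, and each eigenvalue $\me^{2\pi\mathrm i\xi}$ satisfies $\xi r_n\to0$ modulo $1$.
\end{lemma}

\begin{proof}
The projection onto $L^2(\Pi)$ commutes with $T$ and maps each $g_n$ to $f=\E[g\mid\Pi]$. So the spectral measure $\varrho_f$ satisfies $\sum_n\int|\me^{2\pi\mathrm i\xi r_n}-1|^2\,\mathrm d\varrho_f(\xi)<\infty$. Such functions $f$ are dense in $L^2(\Pi)$. It remains to show that only countably many $\xi$ satisfy $\xi r_n\to0$ modulo $1$.

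The sequence $(r_n)$ obeys the monic integer recurrence given by the characteristic polynomial of a marginal. For such $\xi$, the integers nearest to $\xi r_n$ eventually obey it too, which leaves countably many possible sequences of nearest integers. Each of them determines $\xi$, since $|r_n|\ge1$ infinitely often.
\end{proof}

Suppose that $uc$ is a prefix of a realisation of $\vt^k(a)$, with $c\in\mc A$. We call $(c,q)$, with $q=(\ell_n(u))_{n\ge\card\mc A}$, a \emph{placed letter} of $\vt^k(a)$. Setting $L(q)=\lim_n\lambda^{-n}q_n$, its \emph{support} is the open interval $(L(q),L(q)+L_c)$. Its \emph{children} are the placed letters $(c',(q_{n+1}+\ell_n(v))_n)$, where $vc'$ is a prefix of any realisation of $\vt(c)$. Iterating gives its \emph{descendants}.

\begin{definition}
An \emph{overlap} is a triple $(c,c',q'-q)$, where $(c,q)$ and $(c',q')$ are placed letters of the same $\vt^k(a)$ whose supports intersect. Its \emph{width} is the length of the intersection.
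\end{definition}

For $n\ge\card\mc A$, the eigenvalue $0$ of a marginal does not contribute to $\ell_n$, and the recurrence can be run backwards. Hence a non-zero integer combination of such sequences $q$ has infinitely many non-zero terms.

\begin{lemma}\label{lem:close}
For every $\eta>0$ there is an $\eps>0$ with the following property. Let $(c,c',q)$ and $(c,c',q+r)$ be overlaps, the first of width at least $\eta$, with $r\ne0$ and $|L(r)|<\eps$. Then the conclusion of Lemma~\ref{lem:pp} holds for $r$.
\end{lemma}

\begin{proof}
By primitivity, there is a $K=K(\eta)$ with the following property. For any letter $c$, any interval $J\subset(0,L_c)$ of length at least $\eta/3$ and any legal word $v$ of length three, some realisation of $\vt^K(c)$ contains $v$ with the closure of its support inside $\lambda^KJ$. Take $\eps<\min\{\eta/3,\lambda^{-K}\min_aL_a\}$.

Let $J$ be the open middle third of $(0,L_c)\cap(L(q),L(q)+L_{c'})$. Applying \eqref{eq:relation} to the realisations that produce the two overlaps gives
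\[
G_n(c)_j\approx G_n(c')_{j-q_n}\approx G_n(c)_{j+r_n},
\]
as vectors indexed by $j\in\lambda^nJ$. Another application of \eqref{eq:relation} shows that $G_n(v)_j\approx G_n(v)_{j+r_{n+K}}$, where $v$ is any legal word of length three and $j$ runs through its middle tile. For large $n$, the shifted index stays inside $G_n(v)$, by the choice of $\eps$. The mark has a given position in a given level-$n$ context with probability at most $\lambda^{-n}$. Hence Lemma~\ref{lem:pp} applies to $(r_{n+K})_n$.
\end{proof}

\begin{prop}\label{prop:infinite}
If there are infinitely many overlaps, the Pinsker factor has pure point spectrum.
\end{prop}

\begin{proof}
A letter of one realisation is covered by boundedly many consecutive letters of any other. One of them overlaps it with width at least some fixed $\eta>0$, and this overlap determines the others up to finitely many choices. So there are infinitely many overlaps $(c,c',q)$ of width at least $\eta$. The numbers $L(q)$ are bounded, so two of these overlaps satisfy the assumptions of Lemma~\ref{lem:close}.
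\end{proof}

In the opposite case, the random choices at high levels have little influence.

\begin{lemma}\label{lem:coincide}
Suppose there are finitely many overlaps, and let $w,w'$ be realisations of the same $\vt^k(a)$. Then $\vt^n(w)$ and $\vt^n(w')$ can be coupled with $O(\lambda_0^n)$ expected mismatches, for some $\lambda_0<\lambda$.
\end{lemma}

\begin{proof}
Call two placed letters \emph{separated} if they have no common descendant at any depth. We claim that overlapping letters are never separated. By finiteness, the number of placed letters of any $\vt^j(b)$ whose supports share a point is uniformly bounded. Among all such families, take a pairwise separated one, $t_1,\dots,t_r$, of maximal size.

Suppose that some $\vt^i(c)$ has two separated overlapping letters. By primitivity, $t_1$ has a descendant of type $c$ inside the rescaled intersection of the $r$ supports. This descendant has two separated overlapping descendants $i$ steps later. Add descendants of $t_2,\dots,t_r$ of the same depth that cover a generic point of their overlap. This gives $r+1$ pairwise separated letters, a contradiction.

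So there is a $K$ such that any two overlapping letters have a common descendant at depth $K$. Apply $\vt^K$ repeatedly to $w$ and $w'$. Use the same image for a placed letter that belongs to both words, and independent images otherwise. A letter of the first word that is not shared overlaps a letter of the second that is not shared either. With probability bounded below, the two produce a shared letter. After $i$ rounds, the expected geometric length of the unshared letters is therefore $O((\lambda^K-c)^i)$, for some $c>0$.

Stop after $\lfloor(n-\card\mc A)/K\rfloor$ rounds, and treat shared letters identically in the remaining steps. Their images occupy the same sites.
\end{proof}

\begin{prop}\label{prop:finite}
Suppose there are finitely many overlaps. Then $(\X,\mu,S)$ is isomorphic to the product of a Bernoulli shift and its Pinsker factor. The latter is a factor of $\Omega_\sigma$, for every primitive marginal $\sigma$ of a power of $\vt$.
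\end{prop}

\begin{proof}
Such marginals exist, since for large $k$ each $\vt^k(a)$ has a realisation that contains every letter. Replace $\vt$ by the power in question. By Lemma~\ref{lem:coincide}, we can couple $\vt^n(\sigma(a))$ and $\vt^{n+1}(a)$ with $O(\lambda_0^n)$ expected mismatches, where $\lambda_0<\lambda$.

Take a tree in $\Omega_\sigma$, with leaves $x^{(0)}$, and attach an independent sequence of uniform variables to each site. We construct sequences $x^{(n)}$ such that, given the tree, its $n$-tiles carry independent words, distributed as $\vt^n(a)$ on tiles of type $a$. On an $(n+1)$-tile of type $a$, the sequence $x^{(n)}$ has the law of $\vt^n(\sigma(a))$. We obtain $x^{(n+1)}$ there from the above coupling, using the $n$-th uniform variable at the first site of the tile.

The construction commutes with the shift. By \eqref{eq:weight}, site $0$ changes in step $n$ with probability $O((\lambda_0/\lambda)^n)$. So $x^{(n)}$ converges almost surely and in $\bar d$, and the limit has law $\mu$ by \eqref{eq:freq}. Thus $\mu$ is a factor of the product of $\Omega_\sigma$ and an i.i.d.\ process, and (F1) gives the second claim. The law of each $x^{(n)}$ is a factor of the product of $\Omega_\sigma$ and a finite-valued i.i.d.\ process. So (F3) gives the first claim.
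\end{proof}

\section{The structure of frequency measures}\label{sec:main}

We can now collect the preceding results.

\begin{theorem}\label{thm:main}
Let $\vt$ be an expanding primitive random substitution with span $d$ and frequency measure $\mu$. Exactly one of the following cases applies.
\begin{enumerate}
\item[(A)] $\vt$ is not geometrically compatible. Then $d\ge1$, and $(\X,\mu,S)$ is isomorphic to the product of a Bernoulli shift and a finite rotation whose order divides $d$.
\item[(B)] $\vt$ is geometrically compatible and $d\ge1$. Then the Pinsker factor is a finite rotation whose order divides $d$.
\item[(C)] $d=0$ and there are finitely many overlaps. Then $(\X,\mu,S)$ is isomorphic to the product of a Bernoulli shift and a factor of $\Omega_\sigma$, where $\sigma$ is any primitive marginal of a power of $\vt$.
\item[(D)] $d=0$ and there are infinitely many overlaps. Then the Pinsker factor has pure point spectrum.
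\end{enumerate}
In all cases, $\mu$ is mixing if and only if it has the K-property. Outside case \textup{(C)}, weak mixing already implies the K-property, and there is no singular continuous spectrum.
\end{theorem}

\begin{proof}
The four cases are Propositions~\ref{prop:bernoulli}, \ref{prop:K}, \ref{prop:finite} and~\ref{prop:infinite}. Outside case (C), the Pinsker factor has pure point spectrum, and the last assertion follows from (F1). In case (C), mixing implies the K-property by Proposition~\ref{prop:mixing}.
\end{proof}

\begin{example}
The expansion-modification rule maps $a$ to $aa$ or $b$, and $b$ to $bb$ or $a$. It has $d=1$. It is not geometrically compatible, since $2L_a=L_b$ and $2L_b=L_a$ cannot both hold. For all positive probabilities, its frequency measure is therefore Bernoulli.
\end{example}

\begin{example}
All substitutions of constant length belong to class (C). So does every compatible substitution whose other eigenvalues lie in the open unit disc. Indeed, the vectors $\Phi(u)$ of prefixes then stay within a bounded distance of $\mathbb RR$, so only finitely many differences of them have a bounded geometric length.

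Consider the random Fibonacci substitution, $a\mapsto ab$ or $ba$, $b\mapsto a$. Its Pinsker factor is a factor of the Fibonacci system, which is the rotation by $R_a=(\sqrt5-1)/2$. The function $1_{[a]}-R_a$ has bounded ergodic sums and is thus a measurable coboundary. So $\me^{2\pi\mathrm iR_a}$ is an eigenvalue of $\mu$. Hence the random Fibonacci system is isomorphic to the product of the golden rotation and a Bernoulli shift. This complements the results of \cite{BSS} on the associated tilings.
\end{example}

On two letters, the distinction between (C) and (D) is not needed for the spectrum.

\begin{prop}\label{prop:binary}
Let $\mc A=\{a,b\}$, and suppose that $\vt$ is not deterministic. Then the Pinsker factor has pure point spectrum. Suppose in addition that $\vt$ is compatible, that the second eigenvalue of $M$ satisfies $|\lambda_2|\ge1$, and that $\gcd(\ell_n(a),\ell_n(b))=1$ for all $n$. Then $\mu$ has the K-property.
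\end{prop}

\begin{proof}
We may assume $d=0$. We imitate the classical proof that two words which satisfy a non-trivial relation commute. Take two distinct realisations of the image of a letter, remove their common prefix and append $ab$. By \eqref{eq:relation}, we get $G_n(au)\approx G_n(bu')$, where $u$ and $u'$ contain both letters.

Write $X=G_n(a)$ and $Y=G_n(b)$. Consider those $n$ for which $X$ is at least as long as $Y$; the others are symmetric. Since $bu'$ starts with $b^ka$ for some $k\ge1$, the vector $X$ is a prefix of $Y^kX$, up to $\approx$. The ratio of the lengths is bounded, so boundedly many iterations show that $X$ is a prefix of $YYY\cdots$, up to $\approx$. In the same sense, $Y^iX$ then starts both with $X$ and with $Y$, for each fixed $i\ge0$. Thus $G_n(au)$ starts with $XY$ and $G_n(bu')$ with $YX$, which gives $XY\approx YX$.

Hence $G_n(vc)\approx G_n(cv)$ for every word $v$ and letter $c$. For $v$ of a sufficiently large fixed length, this yields $G_n(v)_{j+\ell_n(c)}\approx G_n(v)_j$ on the first tile of $v$. So Lemma~\ref{lem:pp} applies to both sequences $\ell_n(c)$.

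Now make the additional assumptions, and let $\me^{2\pi\mathrm i\xi}$ be an eigenvalue. Modulo $\Z^2$, the row vector $\xi(\ell_n(a),\ell_n(b))$ has representatives $\epsilon_n\to0$. Eventually $\epsilon_{n+1}=\epsilon_nM$, which forces $\epsilon_n=0$ since $|\lambda_2|\ge1$. Coprimality gives $\xi\in\Z$, so $\Pi$ is trivial.
\end{proof}

An example is $a\mapsto abbb$ or $bbba$, $b\mapsto a$. For $|\lambda_2|>1$, coprimality is the criterion for topological mixing found in \cite{MRST}. Since $\mu$ has full support, Proposition~\ref{prop:binary} strengthens its sufficiency for non-deterministic substitutions, and extends it to $|\lambda_2|=1$.

\section{Mixing frequency measures that are not Bernoulli}\label{sec:counter}

We finally show that classes (B) and (D) admit no splitting theorem. In both examples, $\lambda$ is an integer, and almost every $x$ is a concatenation of \emph{cells}, which are words whose lengths differ by a factor of at most two. A level-$0$ cell is a cell, and a level-$(j+1)$ cell consists of $\lambda$ level-$j$ cells. The \emph{address} of a cell is the $\lambda$-adic integer $t=\sum_it_i\lambda^i$, where $t_i$ is the position of its level-$i$ cell in its level-$(i+1)$ cell. The next cell has address $t+1$, and we identify cells with their addresses. We will check the following property.
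\begin{enumerate}
\item[(R)] For each $j$, the address modulo $\lambda^j$ is determined by the letters within a bounded distance.
\end{enumerate}
The address $\alpha(x)$ of the cell that contains site $-1$ is then a function of the past $(x_i)_{i<0}$: one decodes far to the left and counts cells. It takes each residue modulo $\lambda^j$ with probability at most $2\lambda^{-j}$.

Given two sequences $x,x'$, define the \emph{offset} $z(t)$ by letting $t+z(t)$ be the cell of $x'$ that contains the first site of the cell $t$ of $x$. Differences of offsets are ordinary integers. Let $Q_J$ be the first level-$J$ cell of $x$ that lies in $[0,\infty)$.

\begin{lemma}\label{lem:criterion}
Suppose there are $j$ and arbitrarily large $J$ with the following property. Under every coupling $(x,x')$ of $\mu$ with itself whose pasts are independent, the expected proportion of cells $t$ in $Q_J$ with $z(t)\not\equiv0\bmod\lambda^j$ is at least $1/4$. Then $\mu$ is not Bernoulli.
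\end{lemma}

\begin{proof}
By (R), each such cell lies within a bounded distance of a mismatch. So a window $[0,N)$ with $N\asymp\lambda^J$ contains at least $cN$ expected mismatches, for a fixed $c>0$. If $\mu$ were Bernoulli, (F2) and the triangle inequality would give couplings with independent pasts and $o(N)$ expected mismatches.
\end{proof}

\subsection{Deterministic lengths}

Let $W$ be $cabe$ or $cbea$ with equal probabilities, and consider
\begin{equation}\label{eq:example}
\vt\colon\quad a\mapsto Waa,\qquad b\mapsto W,\qquad e\mapsto abe,\qquad c\mapsto Wbec .
\end{equation}
This substitution is primitive and compatible. The cells are $a$, $be$ and $c$, and each is mapped to five cells, so $\lambda=5$. The images start precisely at those letters $c$ that are not followed by $c$, and the last two cells of an image reveal its type. This proves (R), by induction. Another induction gives
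\[
\ell_n(a)=h_n,\quad\ell_n(be)=h_n+1,\quad\ell_n(c)=h_n+n,\qquad h_n=\gamma5^n-\tfrac n4-\tfrac5{16},\quad\gamma=\tfrac{21}{16}.
\]
Thus a random choice at level $n$ displaces a cell by one site, whereas a cell $c$ displaces its successors by $n$ sites. The first effect produces the K-property, but it is too weak to compensate for the second.

Set $\chi(0)=0$, $\chi(k)=1-k/4$ for $1\le k\le4$, and $F_j(t)=\sum_{i<j}i\,\chi(t_i)$. Within a level-$(i+1)$ cell, the subcell with digit $k$ starts at $\gamma k5^i+i\chi(k)+O(1)$. Level-$j$ cells have length $\gamma5^j+O(j)$. Hence, for $|t-t'|=O(5^j)$, the positions of the cells $t$ and $t'$ differ by $\gamma(t-t')+F_j(t)-F_j(t')+O(j)$. Comparing $x$ and $x'$, we find that
\begin{equation}\label{eq:shear}
\gamma z(t)+F_j(t+z(t))-F_j(t)\quad\text{varies by $O(j)$ over any $O(5^j)$ consecutive cells.}
\end{equation}
Only the integer differences of $z$ enter here. In particular, $z$ varies by $O(j^2)$ over such a range.

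Call $i$ a \emph{break} of a $5$-adic integer $z$ if $(z_{i-1},z_i)\notin\{(0,0),(4,4)\}$. We say that $z$ is \emph{$n$-smooth} if it has fewer than $\sqrt n$ breaks in $(n,2n)$. Digits change only at breaks. So, modulo $5^{2n}$, the $n$-smooth numbers form $\me^{O(\sqrt n\log n)}$ intervals of length $5^n$. A level-$2n$ cell of $x$ is \emph{smooth} if the offset of its first cell is $n$-smooth, and \emph{rough} otherwise.

\begin{lemma}\label{lem:rough}
Let $m$ be large and $n=5^m$. For any $x,x'$, the proportion of smooth level-$2m$ cells in a rough level-$2n$ cell is at most $n^{-1/5}$.
\end{lemma}

\begin{proof}
Let $z$ be the offset of the first cell, and choose the cell $t$ uniformly. Its lowest $2n$ digits are independent and uniform. We first show that $H(t)=F_{2n}(t+z)-F_{2n}(t)$ lies in any given interval of length $n$ with probability $O(n^{-1/4})$.

Let $y_i$ be $z_i$ plus the carry into position $i$ in the addition $t+z$. Call $i\in(n,2n)$ \emph{free} if either $y_i\in\{1,2,3\}$ and $t_i\in\{0,1\}$, or $y_i=4$ and $t_i\in\{1,2\}$. Switching $t_i$ between these two values changes no carry, and hence preserves the set of free indices. From $4\chi=(0,3,2,1,0)$, one checks that it changes $H$ by exactly $\pm i$.

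A break $i$ is free with probability at least $2/25$, given $t_0,\dots,t_{i-2}$. Indeed, $1\le y_i\le4$ holds always if $z_i\in\{1,2,3\}$, holds for $t_{i-1}=4$ if $z_i=0$, and holds for $t_{i-1}=0$ if $z_i=4$. Using every second break and comparing with a binomial law, we find at least $\sqrt n/50$ free indices, with probability $1-O(n^{-1/2})$. Condition on $t$ up to switches. The switches are then independent fair bits, each of which changes $H$ by more than $n$. Erd\H os' form of the Littlewood--Offord lemma \cite{Erd} bounds the probability of our interval by $\binom k{\lfloor k/2\rfloor}2^{-k}$, where $k$ is the number of bits. This proves the assertion about $H$.

Since $z(t)-z=O(n^2)$, the digits of $t+z(t)$ and $t+z$ agree from position $\lceil\sqrt n\rceil$ on, except with probability $O(n^25^{-\sqrt n})$. If they agree, then $F_{2n}(t+z(t))=F_{2n}(t+z)+O(n)$, and \eqref{eq:shear} gives
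\[
\gamma(z(t)-z)=\mathrm{const}-H(t)+O(n).
\]
So $z(t)-z$ lies in any given interval of length $3n$ with probability $O(n^{-1/4})$.

If $t$ belongs to a smooth level-$2m$ cell, then $z(t)$ is within $O(m^2)$ of an $m$-smooth number. As $5^m=n$ and $z(t)-z=O(5^{2m})$, this confines $z(t)-z$ to $\me^{O(\sqrt m\log m)}=n^{o(1)}$ intervals of length $3n$. The probability of this is at most $n^{-1/4+o(1)}$.
\end{proof}

\begin{prop}\label{prop:exD}
The frequency measure of \eqref{eq:example} has the K-property and is not Bernoulli.
\end{prop}

\begin{proof}
The two realisations of $\vt(a)$ have the prefixes $ca\,b$ and $cbe\,a$. The images of $a$ and $b$ start with $c$, and $\ell_n(cbe)-\ell_n(ca)=1$. Hence $(c,c,0)$ and $(c,c,r)$ are overlaps, with $r=(1,1,\dots)$ and $L(r)=0$. By Lemma~\ref{lem:close} and ergodicity, $\Pi$ is trivial.

Choose $n_0$ large and set $n_{k+1}=5^{n_k}$, so that $\sum_kn_k^{-1/5}<1/2$. Let $J=2n_k$. The offset of the first cell of $Q_J$ is $\alpha(x')-\alpha(x)+O(J^2)$. For independent pasts, $Q_J$ is thus rough with probability $1-o(1)$ as $k\to\infty$. In that case, repeated use of Lemma~\ref{lem:rough} shows that at least half of its level-$2n_0$ cells are rough.

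Every number within $5^{n_0}-1$ of a multiple of $5^{2n_0}$ is $n_0$-smooth, and $z$ varies by $O(n_0^2)$ in a level-$2n_0$ cell. So $z(t)\not\equiv0\bmod5^{2n_0}$ throughout each rough one. Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Random lengths}

Random lengths cause diffusive displacements, so a stronger shear is needed. We choose $\eta>0$ small, then an even integer $\beta$ large, and then a level $j_0$ large. Implied constants are absolute unless indicated. Let $\lambda=\beta^6$ and $\theta=\beta^4$. Choose a word $w$ of length $\lambda-\theta$ over $\{\pm1\}$, with sum zero, whose partial sums are
\[
\chi(k)=\frac{\lambda-\theta}{10}\,\sin\frac{2\pi k}{\lambda-\theta}+O(1).
\]
Let $\rho$ be the primitive substitution of length $\lambda$ that maps $\epsilon=\pm1$ to $w$ followed by $\theta$ copies of $\epsilon$. The word $\rho^j(\epsilon)$ has sum $\epsilon\theta^j$, and its partial sums are $O(\lambda\theta^{j-1})$. In particular, sums over $N$ consecutive symbols are $O_\beta(N^{2/3})$. Since $\rho^j(1)\ge\rho^j(-1)$ in each position, their partial sums differ by at most $2\theta^j$. The sums $\theta^j$ are unbounded and $o(\lambda^j)$, so $\rho$ is aperiodic. By Moss\'e's theorem \cite{Mos}, the decomposition into words $\rho^j(\epsilon)$ is locally determined.

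Represent each symbol $\epsilon$ by a cell made of the letters $(\epsilon,\zeta,k)$, $1\le k\le\beta+\epsilon+\zeta$, where $\zeta\in\{0,1\}$ is an independent fair bit. Let $\vt$ map the $k$-th letter of a cell to a fresh cell for the $k$-th symbol of $\rho(\epsilon)$, except that the last letter is mapped to fresh cells for all remaining symbols. Then $\vt$ is primitive, has span $1$ and satisfies (R). It is geometrically compatible, with $L$ proportional to the number of cells in the image. Under $\mu$, the symbols form a sequence in the subshift of $\rho$, and the bits are independent and fair, apart from the one at the origin.

Call a site \emph{quiet} for $x$ if, for all $j\ge j_0$, the sum of $\zeta-\frac12$ over any run of cells within $10\lambda^j$ cells of that site has modulus at most $\lambda^{3j/5}$. By Hoeffding's inequality, the probability of this tends to $1$ as $j_0\to\infty$. A cell of $x$ is quiet if its first site is quiet for both $x$ and $x'$. Let $\Sigma,\Sigma'$ denote sums of symbols in $x,x'$, and set $\gamma=\beta+\frac12$. Comparing positions, for cells $t^\circ\le t$ within $3\lambda^j$ cells of a quiet cell, gives
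\begin{equation}\label{eq:shear2}
\gamma\bigl(z(t)-z(t^\circ)\bigr)=\Sigma[t^\circ,t)-\Sigma'\bigl[t^\circ+z(t^\circ),\,t+z(t)\bigr)+O(\lambda^{3j/5}).
\end{equation}
Note that $\lambda^{3/5}<\theta$. In particular, $z$ varies by $O_\beta(\theta^j)$ in this range.

Let $\|\cdot\|$ be the distance to $\Z$, and set $\pi(j)=\lfloor2j/3\rfloor$. Level $j$ is \emph{aligned} at $t$ if $\|z(t)/\lambda^j\|<\eta$. The cell $t$ has an \emph{accident} at $j$ if level $\pi(j)$ is aligned and level $j$ is not.

\begin{lemma}\label{lem:accident}
Let $j\ge j_0$. In any level-$j$ cell, the proportion of level-$(j-2)$ cells that contain a quiet cell with an accident at $j$ is at most $13\eta$.
\end{lemma}

\begin{proof}
We may assume that such a quiet cell exists, so that \eqref{eq:shear2} holds throughout the level-$j$ cell. The number $\tau=\theta^{j-1}/(\gamma\lambda^{\pi(j)})$ lies between $\beta^{-5}/2$ and $\beta^{-1}$. By \eqref{eq:shear2}, the quantity $z(t)/\lambda^{\pi(j)}$ varies by $O(\tau)$ in each level-$(j-2)$ cell. It thus suffices to bound the proportion of cells with $\|z(t)/\lambda^{\pi(j)}\|<2\eta$.

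Let $t^\circ$ be the first cell and $z$ its offset. Replacing $z(t)$ by $z$ on the right of \eqref{eq:shear2} costs $O_\beta(\theta^{2j/3})$, which is at most $\theta^{j-1}$. Write $t=t^\circ+k\lambda^{j-1}+r$, and fix $r\in[0,\lambda^{j-1})$. Then digit $j-1$ of $t+z$ is $k+e$ modulo $\lambda$, for a fixed $e\in[0,\lambda]$, and the lower digits of $t+z$ are fixed. The existence of an accident implies $\|e/\lambda\|\ge\eta/2$.

Discard the $2\theta$ values of $k$ for which $k$ or $k+e$ is among the last $\theta$ residues. At most two intervals of values remain. On each, the incomplete level-$(j-1)$ cells contribute a constant to \eqref{eq:shear2}, up to $O(\theta^{j-1})$. So, with $e'=e$ or $e'=e-\lambda$,
\[
z(t)/\lambda^{\pi(j)}\equiv\mathrm{const}+\tau\bigl(\chi(k)-\chi(k+e')\bigr)+O(\tau)\pmod 1.
\]
Up to $O(\tau)$, the middle term is a sinusoid in $k$ of period $\lambda-\theta$. Its amplitude is at least $c\eta\tau\lambda\ge c\eta\beta/2$, and its increments are $O(1/\beta)$. As $\beta\to\infty$, its values over a period therefore become equidistributed modulo $1$, uniformly in the other parameters. Each of the two intervals thus contains at most $6\eta\lambda$ relevant values of $k$. Since $2\theta\le\eta\lambda$, the claim follows.
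\end{proof}

\begin{prop}\label{prop:exB}
For large $\beta$, the frequency measure of this substitution has the K-property and is not Bernoulli.
\end{prop}

\begin{proof}
The K-property follows from Proposition~\ref{prop:K}. For the rest, we use a contour argument of Peierls type. If $I$ is an interval of four levels, then $\pi^{-1}I$ and $\pi^{-2}I$ are intervals of six and nine levels. Call their union the \emph{zone} of $I$, and choose two disjoint intervals of four levels in $\pi^{-2}I$ as the successors of $I$. Starting from $I_0=[j_0,j_0+3]$, we obtain a binary tree of arbitrary depth $K$, whose nodes have disjoint zones. Let $J=\max\pi^{-2K}I_0$. For large $j_0$, all levels in the terminal nodes exceed $0.9J$.

Take a coupling with independent pasts, and a uniform cell $t$ in $Q_J$. Call a node aligned if its four levels are aligned at $t$. An aligned node has an accident in its zone, or both of its successors are aligned. So, if $I_0$ is aligned, there is a set of nodes that meets each branch exactly once, in which every terminal node is aligned and every other node has an accident in its zone. There are at most $4^k$ such cuts with $k$ nodes.

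Condition on $x,x'$. The event in Lemma~\ref{lem:accident} is determined by the level-$(j-2)$ cell of $t$, and has probability at most $13\eta$ given its level-$j$ cell. Hence $t$ is quiet and has accidents at $k_1$ prescribed levels with probability at most $(13\eta)^{k_1/2}$.

For quiet $t$, we also have $z(t)=\alpha(x')-\alpha(x)+O_\beta(\theta^J)$. For large $K$, alignment at a level $j>0.9J$ thus restricts digit $j-1$ of $\alpha(x')-\alpha(x)$ to at most $5\eta\lambda$ values. For $k_2$ prescribed terminal nodes, this restriction on the pasts has probability at most $2(5\eta)^{k_2}$. Since a zone has $15$ levels, we conclude that
\[
\PP[t\text{ is quiet and }I_0\text{ is aligned}]\le2\sum_{k\ge1}\bigl(60\sqrt{13\eta}\,\bigr)^k<\tfrac14,
\]
if $\eta$ is small. Both marginals are $\mu$, so $t$ is quiet with probability at least $3/4$ if $j_0$ is large. With probability at least $1/2$, the node $I_0$ is therefore not aligned, and then $z(t)\not\equiv0\bmod\lambda^{j_0+3}$. Lemma~\ref{lem:criterion} applies.
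\end{proof}

\begin{theorem}\label{thm:counter}
Each of the classes \textup{(B)} and \textup{(D)} contains a random substitution whose frequency measure has the K-property but is not Bernoulli. In particular, these measures are not isomorphic to the product of a Bernoulli shift and a system of zero entropy.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:exB} settles class (B). The substitution in Proposition~\ref{prop:exD} has $d=0$. It lies in class (D), because in class (C) the K-property implies the Bernoulli property.
\end{proof}

\begin{remark}
Two questions remain. We have no criterion that singles out the Bernoulli measures within classes (B) and (D). Also, Theorem~\ref{thm:main} gives the form of the Pinsker factor, but not always its exact size, because part of the tree may be invisible in the sequence. For instance, the rule $a\mapsto aa$ or $aaaa$ has span $2$ and a one-point subshift.
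\end{remark}

\end{document}
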